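\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\pr}{pr}

\title{\bf Triangularity in Likelihood Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the valuations of the critical points of a likelihood function whose
data are Puiseux series. For linear models we give a recursion that lists them,
with multiplicities, for every tropical data vector. They were known as an
intersection of Bergman fans for generic tropical data, and explicitly for
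rapidly increasing data. For an arbitrary very affine variety we prove that
they depend triangularly on the tropical data. Together with scale invariance,
this characterizes the piecewise affine maps that occur as branches.
We also express the tropical likelihood correspondence of any model in terms
of its logarithmic Gauss map.
\end{abstract}

\section{Introduction}

Let $K=\CC\{\!\{t\}\!\}$ be the field of Puiseux series. By a \emph{model} we
mean an irreducible very affine variety, that is, an irreducible closed
subvariety $X$ of the torus $T=(K^*)^n$. A data vector $u\in K^n$ defines the
log-likelihood function $\sum_i u_i\log p_i$. For generic $u$, the number of
its critical points on the smooth locus of $X$ is the \emph{maximum likelihood
(ML) degree} \cite{CHKS,HS}. Discrete statistical models give such varieties
in the hyperplane $p_1+\cdots+p_n=1$. The scattering equations of particle
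physics are the critical equations on moduli spaces of point configurations.

As $t\to0$, a critical point $p$ may leave the torus, at rates given by the
\emph{tropical critical point} $q=\val(p)$. Agostini, Brysiewicz, Fevola,
K\"uhne, Sturmfels and Telen \cite[\S7]{ABF} asked how $q$ depends on the
\emph{tropical data vector} $w=\val(u)$. Their main result on this question
\cite[Theorem 7.1]{ABF} concerns linear models with constant coefficients. If
$w$ is sufficiently generic, then there are ${\rm MLdegree}(X)$ distinct
tropical critical points, and they form the set
\begin{equation}\label{eq:inter}
\trop(X)\,\cap\,\bigl(w-\trop(X^\perp)\bigr).
\end{equation}
Here $X^\perp$ consists of the vectors $y$ such that $\sum_i y_i\,dp_i$
vanishes on $X$. This leaves open how to find the points, what happens for
special $w$ such as soft limits, and what happens for nonlinear models. The
tropicalization of the likelihood correspondence of an arbitrary model is
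proposed as a goal at the end of \cite[\S7]{ABF}.

The closest subsequent work is by Ardila-Mantilla, Eur and Penaguiao
\cite{AEP}. They extended the count of \eqref{eq:inter} to all matroids. They
also wrote down the points, one for each $\beta$-nbc basis, when $w$ is
\emph{rapidly increasing}, meaning $w_{i+1}>3w_i>0$. Among nonlinear models,
there are results for toric models \cite{BDH} and for generic squared linear
models \cite{FSW}. Sattelberger and van der Veer \cite{SV} studied the
hyperplanes in data space along which critical points escape.

This article treats all $w$ and all $X$. In Section~\ref{sec:2} we attach to
every $w\in\RR^n$ a multiset $\mu_w(X)$ of ${\rm MLdegree}(X)$ points. For
rational $w$, it consists of the tropical critical points of data with
valuation $w$ and general leading coefficients.

Section~\ref{sec:3} solves the problem for linear models, with coefficients
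allowed to depend on~$t$. Theorem~\ref{thm:linear} lists $\mu_w(X)$ for every
$w$. Once $w$ is sorted, each $\beta$-nbc basis yields one point by a
recursion with $n$ steps. The points are distinct whenever the $w_i$ are
distinct. We deduce the exact genericity condition for
\cite[Theorem 7.1]{ABF}, and we extend the formula to all matroids, which
removes the growth condition from \cite{AEP}.

Section~\ref{sec:4} shows that the triangular shape of this recursion persists
for every model, smooth or not. If $I$ indexes the smallest entries of $w$,
then the $I$-coordinates of the tropical critical points are those of a fixed
list of models in $(K^*)^I$ (Theorem~\ref{thm:marginal}).
Theorem~\ref{thm:branch} proves that this is optimal: a piecewise affine map is
a branch of $w\mapsto\mu_w(X)$ for some $X$ if and only if it is triangular
and scale invariant.

In Section~\ref{sec:5} we extend \eqref{eq:inter}, with multiplicities, to
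arbitrary models. That formula is less explicit than the linear one. Its input
is the tropicalized graph of the logarithmic Gauss map, which must be computed
separately, and which cannot be replaced by $\trop(X)$. We also do not classify
what happens when both $w$ and the leading coefficients are special. In that
case the valuations are no longer determined by $w$
(Example~\ref{ex:special}).

\section{Tropical critical points with multiplicities}\label{sec:2}

Fix a model $X\subset T$ of dimension $d$ and ML degree $N\geq1$, and write
$[n]=\{1,\ldots,n\}$. The \emph{likelihood correspondence}
$\Lambda_X\subset T\times K^n$ is the closure of the set of pairs $(p,u)$ such
that $p$ is a critical point for $u$. Over the smooth locus of $X$ it is a
vector bundle of rank $n-d$. Hence it is irreducible of dimension $n$, and its
function field has degree $N$ over $F=K(u_1,\ldots,u_n)$. The form
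\[
\eta\,=\,\sum_{i=1}^n u_i\,\frac{dp_i}{p_i}
\]
vanishes on $\Lambda_X$. The following converse is classical.

\begin{lemma}\label{lem:lagr}
Let $Z\subset T\times K^n$ be an irreducible closed subvariety of dimension
$n$ on whose smooth locus $\eta$ vanishes. Then $Z=\Lambda_Y$, where $Y$ is the
closure of the image of $Z$ in $T$.
\end{lemma}

\begin{proof}
At a general point $(p,u)$ of $Z$, the tangent space surjects onto that of $Y$
at $p$. Thus $p$ is critical for $u$, so $Z\subseteq\Lambda_Y$. The two
dimensions are equal.
\end{proof}

For $w\in\RR^n$, let $\val_w$ be the valuation on $F$ given on polynomials by
\[
\val_w\Bigl(\sum_a c_au^a\Bigr)=\min_a\,\bigl(\val(c_a)+\langle a,w\rangle\bigr).
\]
Extend it to an algebraic closure $\overline F$. Let
$p^{(1)},\ldots,p^{(N)}\in X(\overline F)$ be the critical points for the
indeterminate data $u$. Writing multisets as formal sums, we define
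\[
\mu_w(X)\,=\,\sum_{k=1}^N\,\bigl[\val_w(p^{(k)})\bigr].
\]
Any two extensions are Galois conjugate, so they give the same multiset.

We call a function \emph{piecewise affine} if it is continuous and has finitely
many pieces, each affine with rational coefficients. We call $w$
\emph{irrational} if $1,w_1,\ldots,w_n$ are linearly independent over $\QQ$.
Such vectors are dense in $\RR^n$.

\begin{lemma}\label{lem:mu}
The multisets $\mu_w=\mu_w(X)$ have the following properties.
\begin{enumerate}
\item[(a)] For $a\in\ZZ^n$, the numbers $\langle a,q\rangle$ with $q\in\mu_w$,
listed in increasing order, are piecewise affine functions of $w$. The multiset
$\mu_w$ is continuous in $w$, and it is unchanged when a constant is added to
all $w_i$.
\item[(b)] Let $w\in\QQ^n$. If $u\in T$ has valuation $w$, and its vector of
leading coefficients avoids a certain hypersurface in $(\CC^*)^n$, then $u$ has
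exactly $N$ critical points and their valuations form $\mu_w$.
\item[(c)] Let $w$ be irrational, let $H$ be an algebraically closed valued
extension of $K$, and let $u\in H^n$ have valuation $w$. Then the $u_i$ are
algebraically independent over $K$. The fiber of $\Lambda_X$ over $u$ consists
of $N$ critical points, and their valuations form $\mu_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the characteristic polynomial of the monomial $p^a$ over $F$:
\[
P_a(s)\,=\,\prod_{k=1}^N\bigl(s-(p^{(k)})^a\bigr)\,\in\,F[s].
\]
Its roots have the valuations $\langle a,q\rangle$, which are read off from
its Newton polygon. Each nonzero coefficient is homogeneous of degree zero in
$u$, and its valuation is piecewise affine in $w$. Hence the sorted numbers
$\langle a,q\rangle$ are piecewise affine, and they are invariant under adding
a constant to all $w_i$.

Choose a finite set $\mathcal A\subset\ZZ^n$, containing the unit vectors, such
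that on any set of at most $2N$ points of $\RR^n$ some $\langle a,\cdot\rangle$
with $a\in\mathcal A$ is injective. It suffices to include enough points
$(1,k,\ldots,k^{n-1})$, since a nonzero vector is orthogonal to at most $n-1$
of them. We call $\mathcal A$ a \emph{separating set}. A multiset of $N$ points
is determined by its images under $\mathcal A$. This gives the invariance of
$\mu_w$. As $w'\to w$, the multisets $\mu_{w'}$ stay bounded, and each of their
limits has the same images as $\mu_w$. This proves (a).

There is a nonzero $h\in K[u]$ such that, over $\{h\neq0\}$, the map
$\Lambda_X\to K^n$ is finite \'etale of degree $N$ and involves only smooth
points of $X$. There the polynomials $P_a$ specialize to the corresponding
products over the fiber. Require the leading coefficients of $u$ to avoid the
zeros of the $w$-initial forms of $h$ and of all numerators and denominators
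of nonzero coefficients of the $P_a$ with $a\in\mathcal A$. Then specialization
preserves the Newton polygons, and (b) follows.

In (c), the terms of any nonzero polynomial in $u$ over $K$ have distinct
valuations. So the $u_i$ are algebraically independent, and the valuation of
$H$ restricts to $\val_w$ on $K(u)$. The rest is the definition of $\mu_w$.
\end{proof}

\section{A recursion for linear models}\label{sec:3}

Let $X$ be the intersection of $T$ with an affine subspace of $K^n$. Put
$p_0=1$, and let $M$ be the matroid on $\{0,1,\ldots,n\}$ of the functions
$p_0,\ldots,p_n$ on $X$. By the theorem of Varchenko \cite{Var} and
Orlik--Terao \cite{OT}, the ML degree of $X$ is the beta invariant $\beta(M)$.

Let $B\subset[n]$ be such that $B\cup\{0\}$ is a basis of $M$. For
$f\in[n]\setminus B$ we have on $X$ a unique expansion
\[
p_f\,=\sum_{j\in B\cup\{0\}}a_{fj}\,p_j\qquad\text{with } a_{fj}\in K.
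\]
Put $a_{bf}=-a_{fb}$ for $b\in B$ and $f\in[n]\setminus B$. All other $a_{ej}$
with $1\le e\le n$ and $0\le j\le n$ are zero. We call $j$ a \emph{neighbor} of
$e$ if $a_{ej}\neq0$. Thus the neighbors of $e$ are the other elements of its
fundamental circuit if $e\notin B$, and of its fundamental cocircuit if
$e\in B$. Set $\alpha_{ej}=\val(a_{ej})$. For constant coefficients,
$\alpha_{ej}$ is $0$ for neighbors and $\infty$ otherwise.

We call $B$ a \emph{$\beta$-basis} if every $e\in[n]$ has a neighbor $j<e$.
This says that $B\cup\{0\}$ has internal activity one and external activity
zero. These are the $\beta$-nbc bases, and there are $\beta(M)$ of them
\cite{Zie}. For a $\beta$-basis $B$ we define numbers $v_0,\ldots,v_n$ by
\begin{equation}\label{eq:rec}
v_0=0,\qquad v_e\,=\,w_e-\min_{0\le j<e}\,(\alpha_{ej}+v_j)
\quad\text{for } e=1,\ldots,n.
\end{equation}
Let $q^B(w)\in\RR^n$ be the vector with coordinates
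\[
q^B_e=v_e\ \text{ for } e\in B,\qquad q^B_e=w_e-v_e\ \text{ for } e\notin B.
\]
Any tropical data vector can be sorted by relabeling, with ties broken
arbitrarily. So the next theorem covers all of $\RR^n$.

\begin{theorem}\label{thm:linear}
For every linear model $X$ over $K$ and all $w_1\le w_2\le\cdots\le w_n$,
\[
\mu_w(X)\,=\sum_{B\ \beta\text{-basis}}\bigl[q^B(w)\bigr].
\]
If the $w_i$ are distinct, then these $\beta(M)$ points are distinct.
\end{theorem}

\begin{example}
We revisit the scattering equations on $\mathcal M_{0,6}$ with the data in
\cite[\S7]{ABF}. Here $M$ is the graphic matroid of the complete graph on
$\{2,\ldots,6\}$, and the edge $23$ is the element~$0$. The table shows the
sorted data and the recursion for the $\beta$-basis $B=\{35,26,24\}$:
\[
\begin{array}{c|ccccccccc}
e&36&56&35&25&26&45&46&24&34\\\hline
w_e&1&3&5&6&9&10&11&12&12\\
v_e&1&3&2&6&8&10&3&9&12\\
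q^B_e&0&0&2&0&8&0&8&9&0
\end{array}
\]
For instance, $v_{24}=12-\min(v_{45},v_{46})=9$. For rapidly increasing data in
the same order, this minimum is attained at $45$ instead of $46$. So the linear
formulas of \cite{AEP} do not remain valid for all sorted $w$. With coordinates
ordered as $24,25,26,34,35,36,45,46,56$, the six $\beta$-bases give the six
points found in \cite{ABF}:
\[
\begin{array}{cc@{\qquad}cc}
\{35,26,34\}&(0,0,8,4,2,0,2,0,0)&\{56,25,34\}&(0,5,2,2,0,0,0,0,2)\\
\{35,26,46\}&(1,0,8,0,2,0,0,1,0)&\{56,25,46\}&(2,5,2,0,0,0,2,3,2)\\
\{35,26,24\}&(9,0,8,0,2,0,0,8,0)&\{56,25,24\}&(7,5,2,0,0,0,5,2,2)
\end{array}
\]
\end{example}

The recursion ignores the neighbors $j>e$. To see why this is legitimate, put
\[
\delta_{ej}\,=\,\alpha_{ej}+v_e+v_j-w_e .
\]
By \eqref{eq:rec} we have $\delta_{ej}\geq0$ for $j<e$, with equality at least
once. For $j>e$, the symmetry $\alpha_{ej}=\alpha_{je}$ gives
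\begin{equation}\label{eq:slack}
\delta_{ej}\,=\,\delta_{je}+w_j-w_e\,\geq\,w_j-w_e\,\geq\,0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Both sides are continuous in $w$. We may therefore assume that $w$ is strictly
increasing. Then \eqref{eq:slack} shows that
\begin{equation}\label{eq:strict}
\delta_{ej}>0\quad\text{for all } j>e\text{ and all $\beta$-bases.}
\end{equation}

We first show that the points are distinct. Suppose that $q^B(w)=q^{B'}(w)=q$
with $B\neq B'$, and use primes for quantities attached to $B'$. Let $e$ be the
smallest element of the symmetric difference, say $e\in B\setminus B'$. Expand
the identity $p_e=\sum_j a'_{ej}p_j$ in the basis $B\cup\{0\}$ and compare the
coefficients of $p_e$. This gives
\[
1\,=\sum_{j\in B'\setminus B}a'_{ej}\,a_{je}.
\]
Each $j$ in the sum exceeds $e$. Hence
$\alpha'_{ej}+q_j-q_e=\delta'_{ej}>0$ and
$\alpha_{je}+q_e-q_j=\delta_{je}\geq0$. Every summand thus has positive
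valuation, a contradiction.

It remains to show that $q^B(w)\in\mu_w(X)$, since $\mu_w(X)$ has exactly
$\beta(M)$ elements. By continuity we may take $w$ rational. A point $p\in X$
is critical for $u\in T$ if and only if the numbers $y_i=u_i/p_i$ satisfy
$y_b=\sum_f a_{bf}y_f$ for all $b\in B$. Take as unknowns $x_b=p_b$ for
$b\in B$ and $x_f=y_f$ for $f\in[n]\setminus B$, and put $x_0=1$. The critical
points correspond bijectively to the solutions of
\begin{equation}\label{eq:system}
x_e\sum_{j=0}^n a_{ej}x_j\,=\,u_e\qquad(e\in[n]).
\end{equation}
Substitute $x_e=t^{v_e}\xi_e$ and divide the $e$th equation by $t^{w_e}$. The
coefficient of $\xi_e\xi_j$ now has valuation $\delta_{ej}\geq0$. Let
$\bar a_{ej}$ and $c_e$ be the leading coefficients of $a_{ej}$ and $u_e$.
Setting $t=0$ gives
\begin{equation}\label{eq:reduced}
\xi_e\,\ell_e(\xi)=c_e,\qquad\text{where }\,
\ell_e(\xi)=\sum_{j:\,\delta_{ej}=0}\bar a_{ej}\,\xi_j\,\text{ and }\,\xi_0=1 .
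\end{equation}
By \eqref{eq:strict}, $\ell_e$ is a nonzero linear form in
$\xi_0,\ldots,\xi_{e-1}$. So the map $\xi\mapsto c$ is birational, and for
general $c\in(\CC^*)^n$ the system \eqref{eq:reduced} has a solution. At this
solution all $\xi_e$ and $\ell_e(\xi)$ are nonzero, and the Jacobian matrix is
triangular with diagonal entries $\ell_e(\xi)$. By Hensel's lemma it lifts to a
solution of \eqref{eq:system} with $\val(x_e)=v_e$. The corresponding critical
point has valuation $q^B(w)$. Now apply Lemma~\ref{lem:mu}(b).
\end{proof}

We can now say exactly which $w$ are ``sufficiently generic'' in
\cite[Theorem 7.1]{ABF}.

\begin{corollary}\label{cor:generic}
Let $w\in\QQ^n$ be sorted. The set \eqref{eq:inter} has exactly $\beta(M)$
points if and only if, for every $\beta$-basis and every $e\in[n]$, the minimum
of $\alpha_{ej}+v_j$ over all neighbors $j$ of $e$ is attained only once. In
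that case every $u\in T$ of valuation $w$ has exactly $\beta(M)$ critical
points, and their valuations are the points $q^B(w)$.
\end{corollary}

\begin{proof}
The condition says that each $\ell_e$ in \eqref{eq:reduced} has a single term.
Suppose it holds. That term has an index $j<e$, so \eqref{eq:strict} holds and
the $q^B(w)$ are distinct, as above. Moreover, \eqref{eq:reduced} is solvable
for every $c\in(\CC^*)^n$. Hence, for every $u$ of valuation $w$, the fiber of
$\Lambda_X\to K^n$ contains $\beta(M)$ points at which the map is \'etale, with
valuations $q^B(w)$.

There is no further point in this fiber. To see this, identify $K$ with $\CC$
as an abstract field. A Euclidean neighborhood of a further point would be
Zariski dense in $\Lambda_X$, so some generic data near $u$ would have more
than $\beta(M)$ preimages. Finally, every rational point of \eqref{eq:inter}
lifts to $p\in X$ and $y\in X^\perp$ with $\val(p)+\val(y)=w$, and $p$ is
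critical for the data $u_i=p_iy_i$. Rational points are dense in
\eqref{eq:inter}, so that set consists of the $q^B(w)$.

Conversely, suppose that \eqref{eq:inter} has $\beta(M)$ points. The critical
set is the intersection of $X$ with $\{(u_i/y_i)_i: y\in X^\perp\cap T\}$.
Isolated intersection points of tropical varieties of complementary dimensions
lift to the varieties \cite{OP}. So each point of \eqref{eq:inter} is the
valuation of a critical point, for every $u$ of valuation $w$. By
Theorem~\ref{thm:linear}, these points are the $q^B(w)$, and each has
multiplicity one in $\mu_w(X)$.

Fix $B$, and let $U$ be the set of $\xi$ with all $\xi_e$ and $\ell_e(\xi)$
nonzero. We have just seen that the map $U\to(\CC^*)^n$, $\xi\mapsto c$, is
surjective. It is birational, because all solutions for general $c$ lift by
Hensel's lemma and $q^B(w)$ has multiplicity one. A regular function on $U$ is
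therefore a rational function of $c$, and by surjectivity it has no pole in
$(\CC^*)^n$. So the units of $U$ modulo constants have rank $n$. If some
$\ell_e$ had more than one term, then $\xi_1,\ldots,\xi_n,\ell_e$ would be
$n+1$ independent units.
\end{proof}

For the remaining $w$, one cannot in general drop the assumption on leading
coefficients in Lemma~\ref{lem:mu}(b), even for positive data.

\begin{example}\label{ex:special}
Let $X$ be parametrized by $(\frac12+x,\,\frac12-x,\,y,\,x-y)$ and let
$w=(0,0,1,1)$. The $\beta$-bases $\{2,4\}$ and $\{3,4\}$ give the points
$(0,0,0,0)$ and $(0,0,1,1)$. Now take $u=(1+2t^s,\,1-2t^s,\,t,\,t)$ for a
rational number $0<s\le\frac12$. The critical equations are $y=x/2$ and
$4(1+t)x^2-4t^sx-t=0$. The valuations of the two solutions are $(0,0,s,s)$ and
$(0,0,1-s,1-s)$.
\end{example}

The recursion makes sense for any matroid, with $\alpha_{ej}=0$ for neighbors.
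Recall that a vector lies in the Bergman fan $\Sigma_M$ if and only if every
element belongs to a basis of maximal weight \cite{AK}. The proof below uses
the description of this fan by fundamental circuits, as in \cite{Rin}.

\begin{corollary}
Let $M$ be a loopless matroid on $\{0,\ldots,n\}$ in which $0$ is not a coloop.
For every sorted $w$, the stable intersection of
$\{q:(0,q)\in\Sigma_M\}$ with $w-\Sigma_{(M/0)^*}$ is $\sum_B[q^B(w)]$, where
$B$ runs over the $\beta$-bases.
\end{corollary}

\begin{proof}
By continuity we may take $w$ generic. By \cite[Theorem 1.2]{AEP}, the
intersection then consists of $\beta(M)$ points of multiplicity one. Put
$q=q^B(w)$, $q_0=0$ and $y=w-q$. By \eqref{eq:rec} and \eqref{eq:slack}, $q_f$
is the minimum of $q_j$ over all neighbors $j$ of $f\in[n]\setminus B$. No
single exchange increases the $q$-weight of $B\cup\{0\}$, so this basis has
maximal weight. Each $f$ can be exchanged into it without loss. Hence
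$(0,q)\in\Sigma_M$. Likewise, $y_b$ is the minimum of $y_f$ over all neighbors
$f$ of $b\in B$, so $y\in\Sigma_{(M/0)^*}$.

The bases of maximal $q$-weight form a matroid. In it, each $f$ is the largest
element of its fundamental circuit with respect to $B\cup\{0\}$, by
\eqref{eq:strict}. So $B\cup\{0\}$ is its lexicographically first basis. Thus
$q$ determines $B$, and we have found all $\beta(M)$ points.
\end{proof}

\section{Triangularity for arbitrary models}\label{sec:4}

In Theorem~\ref{thm:linear}, the coordinate $q^B_e$ depends only on
$w_1,\ldots,w_e$. We now show that this has nothing to do with linearity. For a
nonempty set $I\subseteq[n]$, let $\pr_I$ be the projection $w\mapsto w_I$ onto
$\RR^I$, and consider the cone
\[
C_I\,=\,\{\,w\in\RR^n\,:\,w_i\le w_j\ \text{ for all } i\in I,\ j\notin I\,\}.
\]

\begin{theorem}\label{thm:marginal}
For every model $X$ and every $I$ there are models
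$Y_1,\ldots,Y_r\subset(K^*)^I$, not necessarily distinct, such that
\[
\pr_I\,\mu_w(X)\,=\,\mu_{w_I}(Y_1)+\cdots+\mu_{w_I}(Y_r)
\qquad\text{for all } w\in C_I .
\]
\end{theorem}

The $Y_k$ arise by sending the data outside $I$ to zero. Such limits were
studied by Gross and Rodriguez \cite{GR}, and limits of conormal varieties are
a standard tool in microlocal geometry \cite{Gin}. The point of the theorem is
that the limit gives the exact answer on the whole cone $C_I$, however small
the gap between the two groups of valuations.

A \emph{branch} of $X$ is a piecewise affine map $\varphi:\RR^n\to\RR^n$ with
$\varphi(w)\in\mu_w(X)$ for all $w$. The following result classifies the
possible branches.

\begin{theorem}\label{thm:branch}
A piecewise affine map $\varphi:\RR^n\to\RR^n$ is a branch of some model if and
only if the following hold for all $w\in\RR^n$:
\begin{enumerate}
\item[(i)] $\varphi(w_1+c,\ldots,w_n+c)=\varphi(w)$ for all $c\in\RR$;
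\item[(ii)] $\varphi_i(w)=\varphi_i\bigl(\min(w_1,w_i),\ldots,\min(w_n,w_i)\bigr)$
for all $i\in[n]$.
\end{enumerate}
If the pieces of $\varphi$ are linear, then the model can be defined over $\CC$.
\end{theorem}

Both proofs use irrational $w$. For such $w$, put
$G=\QQ\oplus\QQ w_1\oplus\cdots\oplus\QQ w_n\subset\RR$, and write
$\gamma^{(j)}$ for the coefficient of $w_j$ in $\gamma\in G$. Let
$H=\CC((t^G))$ be the field of series $\sum c_\gamma t^\gamma$ with well-ordered
support in $G$. It contains $K$, and it is algebraically closed because $G$ is
divisible.

\begin{lemma}\label{lem:tri}
Let $w$ be irrational and $q\in\mu_w(X)$. Then $q\in G^n$, and $q_i^{(j)}=0$
whenever $w_j>w_i$.
\end{lemma}

\begin{proof}
Put $u_i=t^{w_i}$. By Lemma~\ref{lem:mu}(c), $q$ is the valuation of a critical
point $p\in X(H)$ for $u$. The operators
\[
\theta_j\Bigl(\sum c_\gamma t^\gamma\Bigr)=\sum\gamma^{(j)}c_\gamma t^\gamma
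\]
are commuting derivations of $H$ that vanish on $K$. We have $\theta_iu_i=u_i$,
and $\theta_ju_i=0$ for $j\neq i$. The series $L_{ij}=\theta_j(p_i)/p_i$ has
nonnegative valuation, and its constant term is $q_i^{(j)}$.

Since $X$ is defined over $K$, the vector $\theta_j(p)$ is tangent to $X$ at
$p$. Since $p$ is critical, we get $\sum_k u_kL_{kj}=0$. Applying $\theta_i$
yields $u_iL_{ij}=-\sum_k u_k\,\theta_i(L_{kj})$. The right side is symmetric
in $i$ and $j$, because the derivations commute. Therefore
\begin{equation}\label{eq:sym}
u_i\,L_{ij}\,=\,u_j\,L_{ji}.
\end{equation}
If $w_j>w_i$, then $\val(L_{ij})\geq w_j-w_i>0$, so the constant term of
$L_{ij}$ is zero.
\end{proof}

The symmetry \eqref{eq:sym} also underlies the Horn uniformization of models of
ML degree one, due to Kapranov \cite{Kap} and Huh \cite{Huh}.

We apply the lemma through the following observation. The value of a rational
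affine function at one irrational point determines all its coefficients.
Suppose that $\lambda$ is piecewise affine on a full-dimensional convex
polyhedron $C$, and that $\lambda(w)^{(j)}=0$ at all irrational interior points
$w$. Then no full-dimensional piece of $\lambda$ involves $w_j$. By continuity,
$\lambda$ is constant on each segment in $C$ parallel to the $j$th axis.

\begin{proof}[Proof of Theorem~\ref{thm:marginal}]
Let $a\in\ZZ^I$. By Lemmas~\ref{lem:mu}(a) and~\ref{lem:tri}, the observation
applies on $C_I$ to the sorted numbers $\langle a,q\rangle$, for all
$j\notin I$. Using a separating set, we conclude that $\pr_I\mu_w(X)$ depends
only on $w_I$ for $w\in C_I$. We may thus choose the remaining $w_j$ in a fixed
order and remove them one at a time. So it suffices to treat $I=[n-1]$ and,
for fixed $w_I$, to prove the formula for $w_n\gg0$.

Let $O\subset F$ be the localization of $K[u]$ at the prime $(u_n)$. For
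$g\in F^*$ and $w_n\gg0$, the valuation $\val_w(g)$ is affine in $w_n$, with
slope the order of $g$ along $u_n=0$. If this order is zero, then
$\val_w(g)=\val_{w_I}(g|_{u_n=0})$. For $a\in\ZZ^I$, the roots of $P_a$ have
constant valuations as $w_n\to\infty$. Hence $P_a\in O[s]$. It follows that
$p_1,\ldots,p_{n-1}$ are units in the integral closure $O'$ of $O$ in
$K(\Lambda_X)$.

The ring $O'$ is free of rank $N$ over $O$. Let $\mathfrak m$ be one of its
maximal ideals, with ramification index $e_{\mathfrak m}$ and residue field
$F_{\mathfrak m}$. This field is finite over $K(u_1,\ldots,u_{n-1})$. The
residues of $p_i$ and $u_i$, for $i<n$, form the generic point of a variety
$Z_{\mathfrak m}\subset(K^*)^{n-1}\times K^{n-1}$. It has dimension $n-1$ and
dominates the second factor.

The ring $O'_{\mathfrak m}$ is the local ring of a smooth variety along a
divisor. Choose a uniformizer $\tau$, and write $u_n=\tau\rho$ and
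$p_n=\tau^k\zeta$, with $\rho$ regular and $\zeta$ a unit. The vanishing of
$\eta$ gives an identity of regular forms
\[
\sum_{i<n}u_i\frac{dp_i}{p_i}\,=\,-k\rho\,d\tau-\tau\rho\,\frac{d\zeta}{\zeta}.
\]
The right side pulls back to zero on the divisor $\tau=0$. The extension
$F_{\mathfrak m}/K(Z_{\mathfrak m})$ is finite and separable, so the left side
vanishes on $Z_{\mathfrak m}$. By Lemma~\ref{lem:lagr}, $Z_{\mathfrak m}$ is the
likelihood correspondence of a model $Y_{\mathfrak m}$. List this model
$e_{\mathfrak m}\,[F_{\mathfrak m}:K(Z_{\mathfrak m})]$ times, for each
$\mathfrak m$, to obtain $Y_1,\ldots,Y_r$.

For $a\in\ZZ^I$, the polynomial $P_a|_{u_n=0}$ is the characteristic polynomial
of $p^a$ on $O'/u_nO'$. This module has $e_{\mathfrak m}$ composition factors
$F_{\mathfrak m}$ for each $\mathfrak m$. So $P_a|_{u_n=0}$ is the product of
the polynomials $P_a$ of the models $Y_1,\ldots,Y_r$. It is monic with nonzero
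constant term. For $w_n\gg0$ it therefore has the same Newton polygon as $P_a$.
Letting $a$ run over a separating set completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Let $\varphi$ be a branch of $X$. The left side of (i) is continuous in $c$ and
takes values in the finite set $\mu_w(X)$, so it is constant. By
Lemma~\ref{lem:tri} and the observation, $\varphi_i$ is independent of $w_j$ on
the half-space $w_j\geq w_i$, for $j\ne i$. Lowering these coordinates to $w_i$
one at a time gives (ii).

Conversely, assume (i) and (ii). We construct a likelihood correspondence with
branch $\varphi$, first when all slopes of $\varphi$ are integers.

Fix $i$, and let $\ell$ run over the differences of the affine pieces of
$\varphi_i$. For a large integer $k$, both $\varphi_i-k\sum|\ell|$ and
$-k\sum|\ell|$ are concave. So $\varphi_i$ is a difference of two minima of
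functions $\gamma+\langle a,w\rangle$, where $\gamma\in\QQ$ and $a\in\ZZ^n$.
By (i), we can take $\sum_ja_j=0$. Replace each minimum by the sum of the
corresponding monomials $t^\gamma x^a$, and let $h_i\in K(x_1,\ldots,x_n)$ be
the quotient of the two sums. Put
\[
g_i(x)=h_i(x_1+x_i,\ldots,x_n+x_i)\qquad\text{and}\qquad
E_{ji}=\frac{x_i}{g_i}\,\frac{\partial g_i}{\partial x_j}.
\]
The functions $g_i$ are homogeneous of degree zero.

Let $w$ be irrational. The substitution $x_j=t^{w_j}$ embeds $K(x)$ in $H$. It
sends our functions into the subfield $\RR((t^G))$, which is ordered by the
sign of the leading coefficient. Positive terms do not cancel, so (ii) gives
$\val(g_i)=\varphi_i(w)$. At a point with positive coordinates, each
logarithmic derivative $x_j\,\partial_jh_i/h_i$ is a difference of two weighted
averages of exponents. Since $0<x_i/(x_j+x_i)<1$, the chain rule gives
$|E_{ji}|\le b$ for a positive integer $b$ that does not depend on $w$.

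Set $m=3nb$, and define $r_1,\ldots,r_n\in K(x)$ by the linear equations
\begin{equation}\label{eq:r}
\sum_{i=1}^nE_{ji}\,r_i\,=\,m\,(1-r_j)\qquad(j\in[n]).
\end{equation}
After the substitution, the absolute values in each row of $E/m$ sum to at most
$1/3$. Hence \eqref{eq:r} has a unique solution, which satisfies
$\max_j|r_j|\le3/2$ and then $|r_j-1|\le1/2$. In particular $\val(r_j)=0$.
Now define
\[
u_i=r_i\,x_i\qquad\text{and}\qquad p_i=g_i\,r_i^{-m}.
\]
For every irrational $w$, the substitution gives $\val(u)=w$ and
$\val(p)=\varphi(w)$. By \eqref{eq:r},
\[
\sum_iu_i\frac{dp_i}{p_i}
\,=\,\sum_{i,j}E_{ji}\,r_i\,dx_j-m\sum_ix_i\,dr_i
\,=\,m\;d\Bigl(\sum_j(1-r_j)\,x_j\Bigr).
\]
This is zero, because $m\sum_j(1-r_j)x_j=\sum_ir_i\sum_jx_jE_{ji}=0$ by Euler's
relation for $g_i$.

Let $Z$ be the variety with generic point $(p,u)$. The $u_i$ are algebraically
independent, since $\val(u)$ is irrational. So $Z$ has dimension $n$ and
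dominates the data space. By Lemma~\ref{lem:lagr}, $Z=\Lambda_X$ for a model $X$
of positive ML degree. Lemma~\ref{lem:mu}(c) gives $\varphi(w)\in\mu_w(X)$ for
irrational $w$, and continuity gives it for all $w$.

If the slopes have a common denominator $D$, we apply the construction to
$D\varphi$ and replace each $p_i$ by a $D$th root in a finite extension of
$K(x)$. The form $\eta$ still vanishes and the embeddings into $H$ extend, so
the last paragraph applies again. If the pieces of $\varphi$ are linear, then
all $\gamma$ are zero, and the construction takes place over $\CC$.
\end{proof}

\section{The tropical likelihood correspondence}\label{sec:5}

We finally ask which tropical data of a given model determine $\mu_w(X)$. In
contrast to the linear case, the weighted tropical variety is not enough.

\begin{example}\label{ex:curves}
The curves $p_2=1+p_1^m+p_1^3$, for $m=1,2$, are smooth of ML degree $3$ and
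have the same Newton polygon. Their critical equation is
\[
u_1+(u_1+mu_2)\,p_1^m+(u_1+3u_2)\,p_1^3=0 .
\]
For $w=(1,0)$ we obtain $\mu_w=m\,[(1/m,0)]+(3-m)\,[(0,0)]$.
\end{example}

The missing information lies in the tangent spaces. For a $d$-subset
$B\subset[n]$, let $\omega_B=\bigwedge_{i\in B}dp_i/p_i$. Let $\mathcal B$ be
the collection of those $B$ for which $\omega_B$ is nonzero on $X$. Fix
$B_0\in\mathcal B$. The rational functions $g_B=\omega_B/\omega_{B_0}$ are the
Pl\"ucker coordinates of the \emph{logarithmic Gauss map}. Let $X^\circ$ be the
smooth open subset on which all $\omega_B$ with $B\in\mathcal B$ are nowhere
zero, and let $\Gamma\subset T\times(K^*)^{\mathcal B}$ be the closure of the
graph of $g$ over $X^\circ$. Then $\trop(\Gamma)$ is a weighted polyhedral
complex of dimension $d$. We write its points as $(q,\nu)$ and its weights as
$m_\sigma$.

Given $\nu$ and $w$, we call $B\in\mathcal B$ \emph{optimal} if it minimizes
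$\nu_B+\sum_{i\in B}w_i$. A point $(q,\nu)\in\trop(\Gamma)$ is
\emph{$w$-critical} if no index belongs to all optimal sets.

\begin{theorem}\label{thm:gauss}
For every model $X$ of positive ML degree,
\[
\trop\bigl(\Lambda_X\cap(T\times T)\bigr)\,=\,
\{\,(q,w)\,:\,(q,\nu)\text{ is $w$-critical for some }\nu\,\}.
\]
For $w$ outside finitely many affine hyperplanes, there are finitely many
$w$-critical points, each in the relative interior of a maximal cell $\sigma$.
At each of them, choose an optimal $B$ and, for every $b\in B$, an index
$f(b)\notin B$ such that $B-b+f(b)$ is optimal. Then
\begin{equation}\label{eq:mult}
\mu_w(X)\,=\sum_{(q,\nu)\ w\text{-critical}}
m_\sigma\,\Bigl|\det\bigl(\nu_{B-b+f(b)}-\nu_B\bigr)_{b\in B}\Bigr|\cdot[q],
\end{equation}
where the $d$ linear forms are evaluated on a basis of the lattice parallel to
$\sigma$. For all other $w$, the multiset $\mu_w(X)$ is the limit of
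\eqref{eq:mult}.
\end{theorem}

For a linear model over $\CC$ we have
$\nu_B=\sum_{i\in B_0}q_i-\sum_{i\in B}q_i$, and the $w$-critical points form
the set \eqref{eq:inter}. In Example~\ref{ex:curves}, the end $p_1\to0$ gives a
ray on which $\nu_2-\nu_1=mq_1$. This accounts for the point $(1/m,0)$ and its
multiplicity $m$. The theorem reduces an $n$-dimensional tropicalization to a
$d$-dimensional one; for hypersurfaces it is essentially a restatement.
The method is that of Ilten and Len \cite{IL}, who pass from the tropical Gauss
map of a curve to its tropical dual variety.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\widetilde\Lambda\subset\Gamma\times T$ be the closure of the set of
triples $(p,g(p),u)$ such that $p\in X^\circ$ is critical for $u$. It is
birational to $\Lambda_X$. For any fixed $B\in\mathcal B$, Cramer's rule writes
the critical equations on $X^\circ$ as
\begin{equation}\label{eq:cramer}
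u_b\,g_B\,=\sum_{f\notin B}\pm\,u_f\,g_{B-b+f}\qquad(b\in B),
\end{equation}
where sets outside $\mathcal B$ are omitted. We claim that
$\trop(\widetilde\Lambda)$ consists of the $(q,\nu,w)$ such that $(q,\nu)$ is
$w$-critical. Both sets are finite unions of rational polyhedra, so it suffices
to compare rational points.

On $\trop(\widetilde\Lambda)$, the least valuation in \eqref{eq:cramer} is
attained twice. So if $B$ is optimal and $b\in B$, then some $B-b+f$ with
$f\notin B$ is optimal. This proves one inclusion.

Conversely, let $(q,\nu)$ be $w$-critical. The points of $\Gamma$ with this
valuation are Zariski dense \cite[\S3.2]{MS}, so we can choose one over
$p\in X^\circ$. The covectors $t^{w_i}dp_i/p_i$ on the tangent space at $p$
span a free module over the valuation ring. The optimal sets are the bases of
the matroid of their residues. Fix an optimal $B$. By basis exchange, for each
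$b\in B$ some $B-b+f$ with $f\notin B$ is optimal. Hence
\begin{equation}\label{eq:wb}
w_b\,=\,\min_{f\notin B}\,\bigl(w_f+\nu_{B-b+f}-\nu_B\bigr)\qquad(b\in B).
\end{equation}
Choose $u_f=c_ft^{w_f}$ with general $c_f\in\CC^*$ for $f\notin B$, and define
$u_b$ by \eqref{eq:cramer}. Then $\val(u)=w$, and the claim follows.
Tropicalization commutes with coordinate projections \cite[\S3.2]{MS}, so we
obtain the first assertion.

Subdivide $\trop(\widetilde\Lambda)$ so that each cell maps into a cell of
$\trop(\Gamma)$ and the optimal sets are constant on its relative interior. Let
$\tau$ be a maximal cell, mapping into $\sigma$, and choose $B$ and $f(b)$ as in
the theorem. On $\tau$ we have $w_b=w_{f(b)}+\nu_{B-b+f(b)}-\nu_B$. Hence
forgetting the $w_b$ identifies $\tau$, together with its lattice, with an
$n$-dimensional polyhedron in $\sigma\times\RR^{[n]\setminus B}$. In
particular, $\sigma$ is maximal.

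The projection $\widetilde\Lambda\to\Gamma\times(K^*)^{[n]\setminus B}$ is
birational by \eqref{eq:cramer}. By the Sturmfels--Tevelev formula \cite{ST},
extended to nonconstant coefficients in \cite{BPR}, the weight at a generic
point of the tropical image is the sum of weight times lattice index over its
preimages. At a generic point of $\sigma\times\RR^{[n]\setminus B}$, each
minimum in \eqref{eq:wb} is attained once. So \eqref{eq:cramer} determines the
$w_b$, and there is just one preimage. Thus $\tau$ has weight $m_\sigma$.

Now let $w$ avoid the images in $\RR^n$ of all cells whose image has dimension
less than $n$. The fiber of $\trop(\widetilde\Lambda)$ over $w$ is finite, and
each of its points is interior to a maximal cell $\tau$ that maps injectively
to $\RR^n$. The lattice index of this map is the absolute value of the
determinant in \eqref{eq:mult}. Suppose $w$ is rational, and intersect
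$\widetilde\Lambda$ with the translated subtorus on which $u$ equals a vector
of valuation $w$ with general leading coefficients. The intersection is reduced
and consists of the $N$ critical points. The tropicalizations meet
transversally, so the number of points with a given valuation is the tropical
intersection multiplicity \cite[\S5.1]{OP}. That multiplicity is the weight of
$\tau$ times the lattice index. This proves \eqref{eq:mult} for rational $w$.
The remaining statements follow from the continuity in
Lemma~\ref{lem:mu}(a).
\end{proof}

\end{document}
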